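\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Beu}{\mathbf B}
\newcommand{\Cau}{\mathbf C}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The optimal modulus of stability for planar conductivities}
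\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to multiplicative constants, the best modulus of $L^2$-stability in the planar Calder\'on problem for uniformly elliptic isotropic conductivities with a prescribed integral modulus of continuity $\omega$ of exponent $p$. The bounded domain and the modulus $\omega$ are arbitrary, and $p\in[1,2]\cup(3,\infty]$. For $2<p\le3$ our upper and lower bounds differ at most by the square root of a logarithm. The order of stability does not depend on the ellipticity, and it involves the composition of $\omega$ with itself. For instance, the optimal logarithmic exponent is $2s^2/(1+s)$ in $B^s_{2,\infty}$ and $1/3$ in $BV$, and a logarithmic modulus $\omega$ gives exactly triple logarithmic stability.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\C$ be a bounded domain and let $K>1$. We write $\gamma\in\G(K,\Omega)$ if $\gamma:\C\to[K^{-1},K]$ is measurable and equals $1$ outside $\Omega$. The Dirichlet-to-Neumann (DtN) map $\Lambda_\gamma$ acts from $H^{1/2}(\partial\Omega)=H^1(\Omega)/H^1_0(\Omega)$ to its dual by
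$$\langle\Lambda_\gamma u,v\rangle=\int_\Omega\gamma\,\nabla u\cdot\nabla v,\qquad\text{where }\nabla\cdot(\gamma\nabla u)=0\text{ in }\Omega.$$
Calder\'on's problem is to recover $\gamma$ from $\Lambda_\gamma$.

Astala and P\"aiv\"arinta \cite{AP} proved that $\gamma\mapsto\Lambda_\gamma$ is injective. The inverse map is discontinuous unless the oscillation of $\gamma$ is restricted (see \cite{Ale88,AC,FKR}). Logarithmic stability was obtained for H\"older conductivities by Barcel\'o, Faraco and Ruiz \cite{BFR}. Clop, Faraco and Ruiz \cite{CFR} obtained it for conductivities in $W^{s,p}$, with the modulus $|\log\rho|^{-c\min\{s,1/2\}^2}$ for some $c=c(K,p)>0$ (see also \cite{FR}). Answering questions of Alessandrini \cite{Ale07}, Faraco and Prats \cite{FP} identified the natural classes for this problem.

\begin{definition}
For $1\le p\le\infty$ put $\omega_p\gamma(t)=\sup_{|y|\le t}\norm{\gamma(\cdot+y)-\gamma}_{L^p(\C)}$. Given a modulus of continuity $\omega$, let $\G(K,\Omega,p,\omega)$ consist of the $\gamma\in\G(K,\Omega)$ with $\omega_p\gamma\le\omega$. The \emph{optimal modulus of stability} of this class is
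$$\eta(\rho)=\sup\left\{\norm{\gamma_1-\gamma_2}_{L^2}:\ \gamma_1,\gamma_2\in\G(K,\Omega,p,\omega),\ \norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}\le\rho\right\}.$$
\end{definition}

They showed that a subfamily of $\G(K,r_0\D)$, $r_0<1$, is $L^2$-stable in the unit disk $\D$ exactly when it lies in one of these classes. For $2K<p<\infty$ they proved the quantitative estimate
\begin{equation}\label{eqFP}
\eta(\rho)\lesssim\iota+\omega(C\iota),\qquad\iota=\omega\big(C|\log\rho|^{-1/K}\big)^{b}+|\log\rho|^{-c},
\end{equation}
with small exponents $b,c$ depending on the ellipticity. The lower bounds in the literature descend from the entropy argument of Mandache \cite{Man} (see \cite{KRS}). They do not tell whether the square in \cite{CFR}, the second $\omega$ in \eqref{eqFP} or the dependence on $K$ belong to the problem.

In this paper we compute $\eta$. We assume that $\omega$ is concave and not identically zero. This is no restriction: $\bar\omega(t)=\inf_{s>0}(1+t/s)\omega(s)$ is concave and, since $\omega_p\gamma$ is subadditive, the class of $\omega$ lies between those of $\bar\omega/2$ and $\bar\omega$.

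\begin{theorem}\label{theoMain}
Let $K>1$, let $\Omega$ be a bounded domain and let $\omega$ be a concave modulus of continuity. Write $\alpha=\omega(1/|\log\rho|)$. The following holds for all sufficiently small $\rho$, with constants depending only on $K$, $\Omega$, $p$ and $\omega(1)$.
\begin{enumerate}[(i)]
\item If $1\le p\le2$, then
$$\eta(\rho)\approx\inf_{t>0}\Big\{\omega(t)^{p/2}+\frac{\alpha^p}{t}\Big\}.$$
\item If $3<p\le\infty$, then
$$\eta(\rho)\approx\alpha+\omega(\alpha^2).$$
\item If $2<p\le3$ and $E(r)=\min\{r,\ r^{1-2/p}\,\omega(\alpha^2r^{1-4/p})\}$, then
$$\alpha+\sup_{0<r\le1}E(r)\lesssim\eta(\rho)\lesssim\alpha+\Big(\int_0^1E(r)^2\,\frac{dr}r\Big)^{1/2}.$$
\end{enumerate}
\end{theorem}

Since $E(r)\le r$, the two sides in (iii) differ at most by a factor $C|\log\alpha|^{1/2}$. We do not close this gap for general $\omega$. For power moduli it appears only on one curve of parameters.

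\begin{corollary}\label{coroPower}
If $\omega(t)=t^s$ with $0<s\le1$, then $\eta(\rho)\approx|\log\rho|^{-\vartheta}$, where
$$\vartheta=\frac{s^2p^2}{2+sp}\quad(1\le p\le2),\qquad\qquad\vartheta=\min\Big\{s,\ \frac{2s^2}{\max\{1,\frac{2+4s}p-s\}}\Big\}\quad(2\le p\le\infty).$$
The only exception is $p=\frac{2+4s}{1+s}$ with $s\le\frac12$, where our upper bound has an extra factor $(\log|\log\rho|)^{1/2}$. If $\omega(t)=|\log t|^{-s}$ near $0$, with $s>0$, then $\eta(\rho)\approx(\log\log|\log\rho|)^{-s\min\{1,p/2\}}$ for every $1\le p\le\infty$.
\end{corollary}

Thus the ellipticity affects only the constants, whereas the quadratic exponent and the composition of $\omega$ with itself are unavoidable. The case $p=2$ is the sharp quantitative form of the characterization in \cite{FP}, and $s=p=1$ is the class of conductivities with bounded variation.

The following picture explains the formulas. Data with error $\rho$ do not resolve oscillations finer than $1/|\log\rho|$, and these may have amplitude $\alpha$. They homogenize to an anisotropy of size $\alpha^2$, which imitates a change of variables moving points by $\alpha^2$. Such a displacement changes a conductivity of the class by $\omega(\alpha^2)$. For small $p$ it pays to concentrate this mechanism in a disk of radius $r$, and this gives $E(r)$.

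The upper bound starts from the Complex Geometric Optics Solutions (CGOS) and the topological argument of \cite{AP}, which was made quantitative in \cite{BFR,FP}. We obtain a decay of the CGOS which is quadratic in $\omega$, but only on average in the frequency. Averaging in the frequency is an idea of Haberman and Tataru \cite{HT}. The average is enough because the quotient of the CGOS of two conductivities is almost holomorphic in the frequency. We deduce this from the argument principle, in the spirit of Globevnik's characterization of holomorphic extendibility \cite{Glo}. The same idea replaces the final interpolation of \cite{BFR,CFR,FP}.

The lower bound uses radial conductivities, for which the problem is one-dimensional (compare \cite{Syl}). A homogenized layer is built with Neishtadt's averaging scheme \cite{Nei}. Its effect is reproduced by a superposition of commuting flows of the kind used by Killip and Vi\c{s}an \cite{KV,HKV}. A last correction makes the first $|\log\rho|$ eigenvalues of the two DtN maps coincide.

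The paper is organized as follows. Section \ref{secBackground} collects known facts. Section \ref{secDecay} contains the estimates for the CGOS of one conductivity, and Section \ref{secStability} compares two conductivities. The examples are constructed in Section \ref{secExamples}. Theorem \ref{theoMain} is proved in Section \ref{secFinal}.

\subsection{Notation}
We write $\Cau$ and $\Beu=\partial\Cau$ for the Cauchy and Beurling transforms, $\M$ for the Hardy--Littlewood maximal operator, $\norm{\cdot}_{p,\infty}$ for the weak $L^p$ norm, and $e_k(z)=e^{2i\re(kz)}$. We fix a radial function $0\le\phi\in C_c^\infty(\frac12\D)$ with integral one and put $\phi_t=t^{-2}\phi(\cdot/t)$. We refer to \cite{AIM} for quasiregular mappings. Concavity is used in the form $\omega(s)\min\{1,y/s\}\le\omega(y)$. In particular, the quantities in Theorem \ref{theoMain} change by bounded factors when $\omega$ or $|\log\rho|$ is multiplied by a constant.

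\section{Background}\label{secBackground}

\subsection{Reduction to smooth conductivities in the disk}\label{secReduction}
Let $\gamma_1,\gamma_2\in\G(K,\Omega)$. The identity $\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})u_1,u_2\rangle=\int_\Omega(\gamma_1-\gamma_2)\nabla u_1\cdot\nabla u_2$ holds for the solutions in $\Omega$ and in any larger domain. Hence enlarging the domain increases $\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}$ at most by a constant factor. Together with the interior higher integrability of gradients, the identity also shows that mollifications of $\gamma_j$ have DtN maps converging in norm, on any disk containing $\overline\Omega$. Mollification preserves the bounds $K$ and $\omega$.

After a dilation we may therefore work, up to the end of Section \ref{secStability}, under the following assumptions. The domain is $\D$, the conductivities are smooth and equal to $1$ outside $\frac12\D$, and
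$$\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}\le\rho,\qquad\omega_p\gamma_j\le\omega,\qquad2\le p<4,\qquad\frac1{p^*}:=\frac2p-\frac12.$$
The other values of $p$ are reduced to these in Section \ref{secFinal}.

\subsection{Complex geometric optics solutions}
For an $\R$-linear map $Sv=Av+B\bar v$ put $S^\top\xi=A\xi+\overline B\,\bar\xi$. This is the transpose for the pairing $\re(\xi v)$. If $\det S>0$, then $|B|<|A|$, and a choice of $\log A$ determines both $\log(Sv/v)$ and $\log(S^\top\xi/\xi)$. Clearly
\begin{equation}\label{eqTranspose}
\{\log(Sv/v):v\ne0\}=\{\log(S^\top\xi/\xi):\xi\ne0\},
\end{equation}
and the imaginary parts of two points of this set differ by less than $\pi$. In continuous families, logarithms are continued from the identity map.

The following facts are from \cite{AP} and \cite[Corollary 4.5]{BFR}. They are collected in \cite[Sections 3.4 and 4.4, Theorem 5.1]{FP}. In the notation of these papers, $Fv=\re v\,f_\mu+i\im v\,f_{-\mu}$, so that $F^\top1=u_\gamma$ and $F^\top i=iu_{1/\gamma}$.

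\begin{theorem}\label{theoCGOS}
Let $\mu=\frac{1-\gamma}{1+\gamma}$. There are $\R$-linear maps $F(z,k)$ of positive determinant, continuous in $(z,k)\in\C^2$ and smooth in $k$, with $F(z,0)=I$ and the following properties.
\begin{enumerate}[(a)]
\item For $v\ne0$, the function $f=F(\cdot,k)v$ solves $\db f=\mu\overline{\partial f}$, and $f=ve^{ik\varphi}$ with $|\varphi(z)-z|\lesssim(1+|z|)^{-1}$.
\item For all $z$ and $\xi$, the function $u=F(z,\cdot)^\top\xi$ solves $\partial_{\bar k}u=-i\tau(k)\bar u$. The scattering transform $\tau$ satisfies $|\tau|\le1$.
\item For two conductivities, $|\tau_1(k)-\tau_2(k)|\lesssim\rho\,e^{C|k|}$.
\end{enumerate}
\end{theorem}

We normalize these solutions at a scale $0<t\le1$. Put
$$\ell=\tfrac12\log\gamma,\qquad\ell^t=\ell*\phi_t,\qquad\nu=\tanh(\ell^t-\ell),\qquad d_t=|\nu|+t|\nabla\ell^t|.$$
Then $|\nu|\le\tanh\log K<1$, the function $d_t$ is supported in $\D$, and
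\begin{equation}\label{eqDensity}
d_t\lesssim1,\qquad\norm{d_t}_p\lesssim\omega(t).
\end{equation}
Let $D^t(z)$ be the map $x+iy\mapsto e^{\ell^t(z)}x+ie^{-\ell^t(z)}y$, let $\Psi^t=D^tF$, and write
$$\Psi^t(z,k)v=ve^{L_v},\qquad L_v=ikz+\theta_v(z,k).$$
Then $\theta_v=ik(\varphi-z)+O(1)$, $\theta_v=\Cau\db\theta_v$, and
\begin{equation}\label{eqImaginary}
|\im(\theta_v-\theta_1)|<\pi.
\end{equation}
The Beltrami equation says that $\db\im f=i\gamma\,\db\re f$. So $\psi=\Psi^tv$ satisfies $\db\psi-\bar\psi\,\db\ell^t=\nu(\overline{\partial\psi}-\psi\,\db\ell^t)$. Dividing by $\psi$ and writing $m=(\bar v/v)e^{-2i\im\theta_v}$, we get
\begin{equation}\label{eqTheta}
\db\theta_v=Vm+G,\qquad V=e_{-k}(\db\ell^t-i\bar k\nu),\qquad G=\nu e_{-k}m\,\overline{\partial\theta_v}-\nu\,\db\ell^t.
\end{equation}
Note that $V$ does not depend on $v$, and that $|V|\lesssim d_t/t$ for $|k|\le1/t$. For every $k$ we also have
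\begin{equation}\label{eqL}
|\db L_v|\le|\nu||\partial L_v|+2d_t/t.
\end{equation}

\section{Decay of the complex geometric optics solutions}\label{secDecay}

\subsection{A quadratic estimate on average}

\begin{proposition}\label{propoAverage}
For $0<t\le1$ we have
\begin{equation}\label{eqAverage}
\Big\|\Big(\fint_{|k|\le1/t}|\theta_1(\cdot,k)|\,dk-1\Big)_+\Big\|_{p^*,\infty}\lesssim\frac{\omega(t)^2}t.
\end{equation}
Moreover, for each $|k|\le1/t$,
\begin{equation}\label{eqGradient}
\norm{\min\{1,t\M(\nabla\theta_1)\}}_p\lesssim\omega(t).
\end{equation}
\end{proposition}

\begin{proof}
Fix $|k|\le1/t$ and write $\theta=\theta_1$. Split $\db\theta=W+G_0$, where $G_0$ is the first term of $G$. Then $|W|\lesssim d_t/t$ and $|G_0|=|\nu||\Beu(W+G_0)|$. By \eqref{eqDensity}, $\norm{d_t}_r\lesssim\omega(t)^{p/r}$ for $r\ge p$. Since $\Beu$ is an isometry of $L^2$,
$$\norm{G_0}_2\lesssim\norm{d_t}_4\norm W_4\lesssim\frac{\omega(t)^{p/2}}t,\qquad\norm G_{p/2}\lesssim\frac{\norm{d_t}_p^2}t+\norm{d_t}_{p^*}\norm{G_0}_2\lesssim\frac{\omega(t)^2}t.$$
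The maximal theorem, in $L^p$ for $\nabla\Cau W$ and in $L^2$ for $\nabla\Cau G_0$, gives \eqref{eqGradient}.

For \eqref{eqAverage} we use a paraproduct. Let $\Delta_j$, $j\in\mathbb Z$, be Littlewood--Paley projections, and put $V_j=\Cau\Delta_jV$, $m_j=m*\phi_{2^{-j}}$,
$$\norm V_*=\sum_j2^{-j/2}\norm{\Delta_jV}_p\approx\sum_j2^{j/2}\norm{V_j}_p,\qquad[g]=\sup_h|h|^{-1/2}\norm{g(\cdot+h)-g}_p.$$
By \eqref{eqTheta}, $\theta=\Pi+\Cau(H+G)$, where
$$\Pi=\sum_jV_jm_j,\qquad H=\sum_j\big((m-m_j)\Delta_jV-V_j\,\db m_j\big).$$
We have $\norm{m-m_j}_p+2^{-j}\norm{\nabla m_j}_p\lesssim2^{-j/2}[m]$, and $[g]^2\lesssim\norm g_p\norm{\nabla g}_p$ for every $g$. With Bernstein's inequalities this yields
$$\norm H_{p/2}\lesssim\norm V_*[m],\qquad[\Pi]+\norm\Pi_{2p^*}\lesssim\norm V_*.$$

If $g_h=\int_0^1g(\cdot+sh)\,ds$, then $\Cau g(\cdot+h)-\Cau g=h\Beu g_h+\bar hg_h$. As $\Beu$ is of weak type $(p/2,p/2)$,
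$$\int\min\{1,|\Cau g(\cdot+h)-\Cau g|\}^p\lesssim\big(|h|\norm g_{p/2}\big)^{p/2}.$$
Taking $g=\db\theta$ shows that $[m]$ is finite. Taking $g=H+G$ gives
$$[m]\lesssim\norm V_*+\big(\norm V_*[m]+\norm G_{p/2}\big)^{1/2}.$$
Hence $[m]^2$ and $\norm H_{p/2}$ are $O(\norm V_*^2+\norm G_{p/2})$. Since $|\theta|\le1+|\Pi|^2+|\Cau(H+G)|$, we obtain
$$\norm{(|\theta|-1)_+}_{p^*,\infty}\lesssim\norm V_*^2+\omega(t)^2/t.$$

Finally, for a fixed function $g$,
$$\Big(\fint_{|k|\le1/t}\norm{\Delta_j(e_{-k}g)}_p^p\,dk\Big)^{1/p}\lesssim\min\{1,2^jt\}^{2/p}\norm g_p,$$
by interpolation between Plancherel's identity and the trivial case $p=\infty$. We apply this to $\db\ell^t$ and $\nu$ and sum in $j$, using $p<4$. The average of $\norm V_*^2$ is then $O(\omega(t)^2/t)$, and \eqref{eqAverage} follows because $L^{p^*,\infty}$ is normable.
\end{proof}

\subsection{Approximation by affine maps}
Fix $q\in(2,4)$ with $\norm\Beu_{L^q\to L^q}\tanh\log K<1$, and define $\sigma>0$ by $2\sigma=\frac12-\frac1q$.

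\begin{lemma}\label{lemAffine}
There is $c>0$ such that the following holds for all $z\in\C$, $v\neq0$ and $0<t\le1$.
\begin{enumerate}[(a)]
\item Let $|k|\le1/t$, $s>0$, $\epsilon_j=\big(\fint_{B(z,2^js)}d_t\big)^{2\sigma}$ and $\delta_j=\sum_{i\ge j}\epsilon_i$. If $\delta_0\le c$, then
$$|\theta_v(z+w)-\theta_v(z)|\lesssim\delta_j(|w|+2^js)/t\qquad\text{for all }w\in\C,\ j\ge0.$$
\item Let $k\in\C$, $\lambda=\fint_{B(z,t)}\partial L_1$ and $n=|\lambda|+1/t$. If $\M d_t(z)\le b\le c$, then $\fint_{B(z,r)}|\nabla L_v|\lesssim(r/t)^{1/2}n$ for $r\ge t$. For $t\le r\le10\,t/b^2$ and $|w|\le r$ we also have
$$\Big(\fint_{B(z,r)}|\nabla(L_v-\lambda\,\mathrm{id})|^q\Big)^{1/q}+\frac{|L_v(z+w)-L_v(z)-\lambda w|}r\lesssim b^\sigma n.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take $s=t$ in case (b). Write $L=L_v$, $B_j=B(z,2^js)$ and
$$\lambda_j=\fint_{B_j}\partial L,\qquad n_j=|\lambda_j|+\frac1t,\qquad A_j=\Big(\fint_{B_j}|\nabla(L-\lambda_j\mathrm{id})|^q\Big)^{1/q}.$$
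By \eqref{eqL}, the $L^q$ Caccioppoli inequality applies to $L-\lambda_{j+1}\mathrm{id}$, with a source bounded by $2d_tn_{j+1}$. With the Sobolev--Poincar\'e inequality it gives
$$A_j+|\lambda_j-\lambda_{j+1}|\lesssim\Big(\fint_{B_{j+1}}|\nabla(L-\lambda_{j+1}\mathrm{id})|^2\Big)^{1/2}+\epsilon_{j+1}n_{j+1}.$$
Now $\partial L=ik+\Beu\db L$. We use the $L^2$ bound for the part of $\db L$ in $B_{j+2}$ and the smoothness of the kernel for the rest. The first term on the right is then $\lesssim\sum_{i\ge1}2^{-i}(\fint_{B_{j+i}}|\db L|^2)^{1/2}$. By \eqref{eqL} and H\"older's inequality,
$$A_j+|\lambda_j-\lambda_{j+1}|\lesssim\sum_{i\ge1}2^{-i}\epsilon_{j+i}(A_{j+i}+n_{j+i}).$$
As $j\to\infty$, $A_j\to0$ and $\lambda_j\to ik$. Since all $\epsilon_j$ are small, downward induction shows that $A_j\le n_j$ and $2^{-1/2}\le n_j/n_{j+1}\le2^{1/2}$ for all $j\geq0$. Therefore
\begin{equation}\label{eqCampanato}
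A_j+|\lambda_j-\lambda_{j+1}|\lesssim n_j\sum_{i\ge1}2^{-i/2}\epsilon_{j+i}.
\end{equation}
Moreover $|L(z+w)-L(z)-\lambda_jw|\lesssim2^jsA_j$ for $|w|\le2^js$, by Morrey's inequality.

In case (a), \eqref{eqCampanato} gives $n_j\lesssim1/t$ and $A_j+|\lambda_j-ik|\lesssim\delta_j/t$. The assertion follows because $\delta_j$ decreases.

In case (b) we have $\epsilon_j\le b^{2\sigma}$. So for $2^j\le20/b^2$ we get $n_j\approx n_0$ and $A_j+|\lambda_j-\lambda_0|\lesssim b^\sigma n_0$. Comparing the affine approximations of $L_v$ and $L_1$ on $B(z,t/b)$ by means of \eqref{eqImaginary}, we find $|\lambda_0-\lambda|\lesssim b^\sigma(n_0+n)$. Thus $n_0\approx n$, and both assertions follow.
\end{proof}

\subsection{Sharp bounds for the increments}
The next estimate has the supremum in $v$ inside the norm. We need this because we have no bound for the distortion of $\Psi^t(z,k)$. Put
$$\Theta_w(z,k)=\min\Big\{1,\ \sup_{v\neq0}|\theta_v(z+tw,k)-\theta_v(z,k)|\Big\}.$$

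\begin{lemma}\label{lemIncrements}
For every $w\in\C$ we have $\big\|\fint_{|k|\le1/t}\Theta_w(\cdot,k)\,dk\big\|_p\lesssim(1+|w|)\,\omega(t)$.
\end{lemma}

\begin{proof}
By the triangle inequality we may assume $|w|\le1$. We take $t$ as the unit of length, so that $|k|\le1$, and write $d=d_t$. Let $b=\M d(z)+\M(\nabla\theta_1)(z)$. By \eqref{eqDensity} and \eqref{eqGradient}, $\min\{1,b\}$ satisfies the desired bound. So we may assume that $b$ is small.

Let $z$ be the origin, let $B_r=B(0,r)$ and let $r_0\le b^{-2}$ be a power of two comparable to $b^{-2}$. Lemma \ref{lemAffine}(b) applies with $|\lambda-ik|\lesssim b$, and gives
\begin{equation}\label{eqSmallGradient}
\Big(\fint_{B_r}|\nabla\theta_v|^q\Big)^{1/q}+\Big(\fint_{B_r}d^2\Big)^{1/2}\lesssim b^\sigma\lesssim r^{-\sigma/2}\qquad\text{for }1\le r\le4r_0.
\end{equation}
For such $r$, let $\psi$ be supported in $B_r$ with $|\psi|+r|\nabla\psi|\lesssim r^{-2}$, and put $\varrho=r^{\sigma/4}$. We have $\norm{\psi m-(\psi m)*\phi_\varrho}_2\lesssim\varrho\norm{\nabla(\psi m)}_2$. Hence \eqref{eqTheta} and \eqref{eqSmallGradient} yield
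\begin{equation}\label{eqTested}
\Big|\int\psi\,\db\theta_v\Big|\lesssim g_r:=r^{-\sigma/4}\Big(\fint_{B_{2r}}d^2\Big)^{1/2}+\fint_{B_r}|V*\phi_\varrho|.
\end{equation}
The function $g_r=g_r(z,k)$ does not depend on $v$ and is defined for all $r\ge1$. By Plancherel's identity in $k$, the average of its second term over $|k|\le1$ is bounded by a multiple of the first. So $g=\sum_{j\ge0}g_{2^j}$ satisfies the desired bound.

Let $\lambda^*=\int\phi_{r_0}\partial\theta_v$. From $\partial\theta_v=2i\,\partial\im\theta_v+\overline{\db\theta_v}$, \eqref{eqImaginary} and \eqref{eqTested} we get $|\lambda^*|\lesssim b+g$. Next,
$$\theta_v(w)-\theta_v(0)-\lambda^*w=\int\mathcal K\,\db\theta_v,\qquad\mathcal K(\zeta)=\frac1\pi\Big(\frac1{w-\zeta}+\frac1\zeta\Big)-w\,\Beu\phi_{r_0}(\zeta).$$
We split $\mathcal K$ with a smooth dyadic partition of unity.
\begin{itemize}
\item On $B_4$ we use $|\db\theta_v|\lesssim d(1+|\nabla\theta_v|)$, H\"older's inequality and \eqref{eqSmallGradient}. The contribution is $\lesssim(\M d^{q'})^{1/q'}(0)+(\M d^{q'})^{1/q'}(w)$. This satisfies the desired bound since $q'<2\le p$.
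\item The pieces with $2\le|\zeta|\le2r_0$ contribute $O(g)$, by \eqref{eqTested}.
\item For $|\zeta|\ge r_0$ we have $\mathcal K=O(|\zeta|^{-3})$. By the first estimate in Lemma \ref{lemAffine}(b), the contribution is $O(r_0^{-1/2})=O(b)$.
\end{itemize}
All these bounds are uniform in $v$.
\end{proof}

\section{From the scattering transform to the conductivity}\label{secStability}

Put $R=c|\log\rho|$ with $c$ small. In this section $\alpha=\omega(1/R)$. By a \emph{solution} we mean a solution of $\partial_{\bar k}u=-i\tau_2\bar u$ in $|k|\le R$. If $u$ is a solution and $Sv=Av+B\bar v$ is $F_2(z,k)$ or $\Psi_2^t(z,k)$, then $y=(S^\top)^{-1}u$ satisfies $A\,\partial_{\bar k}y+\overline B\,\overline{\partial_ky}=0$ by Theorem \ref{theoCGOS}(b). Hence
\begin{equation}\label{eqQR}
(S^\top)^{-1}u\text{ is quasiregular in }k.
\end{equation}

We first remove the difference between $\tau_1$ and $\tau_2$. Fix $z\in2\D$, so that $\|F_j(z,k)^{\pm1}\|\le e^{CR}$ for $|k|\le R$. For $|\xi|=1$ let $u=F_1(z,\cdot)^\top\xi$, and consider the equation
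$$g=\Cau\big(-i\chi_{R\D}(\tau_2\bar g+(\tau_1-\tau_2)\bar u)\big).$$
The function $\varsigma=\Cau(-i\chi_{R\D}\tau_2\bar g/g)$ is $O(R)$, and $\db(e^{-\varsigma}g)=O(\rho e^{CR})\chi_{R\D}$. So every bounded $g$ satisfying the equation is $O(\rho e^{CR})$. The same argument gives uniqueness, and existence follows from the Fredholm alternative. We define $\widehat F_1(z,k)^\top\xi=u-g+F_2(z,k)^\top g(0)$, which is a solution and is $\R$-linear in $\xi$. If $c$ is small, then
$$\widehat F_1(z,0)=I,\qquad\widehat F_1=(I+O(e^{-R}))F_1.$$

\subsection{A topological lemma}
We call a continuous function on a closed disk \emph{positive} if it is constant or its interior zeros are isolated and have positive index. Quasiregular maps are positive.

\begin{lemma}\label{lemTopological}
Let $Y:\overline\D\to\overline\D$ be continuous and let $0<\delta\le1/20$. Suppose that for each $k_0\in\D$ there is a continuous function $Z:\C\times\overline\D\to\C$ such that $Y-Z(w,\cdot)$ is positive for every $w$, and
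$$Z(w,k_0)=Y(k_0),\qquad|Z(w,k)-Y(k_0)-w(k-k_0)|\le\delta(1+|w|).$$
Then $|Y(k)-Y(k_0)|\lesssim|k-k_0|+\delta$ on $\frac34\overline\D$. Given $\varepsilon>0$, if $\delta\le\delta(\varepsilon)$, then $Y$ is within $\varepsilon$ of a holomorphic function on $\frac34\D$.
\end{lemma}

\begin{proof}
Let $|k_0|\le\frac34$. For $|w|\ge20$ the function $Y-Z(w,\cdot)$ winds once along $\partial\D$, so it vanishes only at $k_0$. If $|k-k_0|>\delta$, the map $w\mapsto Z(w,k)$ is proper and has degree one. Thus $Y(k)=Z(w,k)$ for some $w$, and necessarily $|w|<20$. This gives the first assertion, using a third point when $|k-k_0|\le\delta$.

Suppose the second assertion fails along a sequence with $\delta\to0$. By the first one, a subsequence converges uniformly on $\frac34\overline\D$ to a Lipschitz function $Y$, which is not holomorphic. Choose a point of differentiability $k_0$ with $\db Y(k_0)\ne0$, and take $w=\partial Y(k_0)$. Then $Y(k)-Y(k_0)-w(k-k_0)$ has winding number $-1$ on a small circle around $k_0$. This is impossible for a uniform limit of positive functions.
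\end{proof}

\subsection{The displacement}
For fixed $z$ write $S_w(k)=F_2(z+w,k)F_2(z,k)^{-1}$.

\begin{proposition}\label{propoDisplacement}
Let $C/R\le t\le1$. There is a set $E_t$ with $|E_t|\lesssim(\alpha^2/t)^{p^*}$ such that, for $z\in2\D\setminus E_t$, $|k|\le R/2$ and $\xi\ne0$:
\begin{enumerate}[(a)]
\item $|\log(S_w(k)^\top\xi/\xi)-ikw|\le R(|w|+t)/20$ for all $w$;
\item $\widehat F_1(z,k)^\top\xi=F_2(z+w,k)^\top\xi$ for some $w$ with $|w|\lesssim t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We normalize at the scale $1/R$. Let $d=d_{1/R}$ correspond to $\gamma_2$, let $s_j=2^jt$, and define $\epsilon_j=(\fint_{B(z,s_j)}d)^{2\sigma}$ and $\delta_j=\sum_{i\geq j}\epsilon_i$. Let $c_0$ be a small constant. We let $E_t$ be the set where one of the following conditions fails:
$$\fint_{|k|\le R}|\theta_1(z,k)|\,dk\le Rt\ \text{ for both conductivities},\qquad\qquad\sum_{j\ge0}\delta_j\le c_0.$$
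By \eqref{eqAverage}, the first condition fails on a set of the required measure. For the second, put $x=t\alpha^{-p/2}$. The set $\{\M(d^p)>c'x^{p^*}\}$ has measure $\lesssim\alpha^px^{-p^*}/c'=(\alpha^2/t)^{p^*}/c'$. Outside it,
$$\fint_{B(z,s_j)}d^p\lesssim\min\{c'x^{p^*},(2^jx)^{-2}\}\le(c'2^{-jp^*})^{2/(p^*+2)}.$$
So the second condition holds there if $c'$ is small.

Fix $z\in2\D\setminus E_t$. By Lemma \ref{lemAffine}(a) and \eqref{eqTranspose}, for all $|k|\le R$, $w$, $\xi$ and $j$,
\begin{equation}\label{eqComparison}
|\log(S_w(k)^\top\xi/\xi)-ikw|\lesssim R\delta_j(|w|+s_j)+1.
\end{equation}
This proves (a).

Now fix $\xi$ and put $y=(F_2(z,k)^\top)^{-1}\widehat F_1(z,k)^\top\xi$ and $Y=\log(y/\xi)$. By \eqref{eqTranspose}, $Y(k)=\log(\widehat F_1v/F_2v)$ for some $v$ depending on $k$. Theorem \ref{theoCGOS}(a), \eqref{eqImaginary} and the choice of $z$ then give
\begin{equation}\label{eqYBounds}
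Y(0)=0,\qquad|Y|\lesssim R,\qquad\fint_{|k|\le R}|\im Y|\lesssim Rt.
\end{equation}
The main point is to upgrade this to
\begin{equation}\label{eqYSup}
|Y(k)|\lesssim Rt\qquad\text{for }|k|\le R/2.
\end{equation}

Let $\varrho_j=R(C_1\delta_j+2^{-j/4})$, so that $\varrho_{j+1}\le\varrho_j\le3\varrho_{j+1}$. Let $B\subset R\overline\D$ be a disk of radius $\varrho_j$, with $j\ge j_0$, and suppose that $\osc_BY\le\varrho_js_j$. Given $k_0\in B$ and $w\in\C$, choose $\xi'$ with $S_w(k_0)^\top\xi'=y(k_0)$. Let $Z$ be the logarithm of $S_w^\top\xi'/\xi$ that equals $Y$ at $k_0$. The zeros of $Y-Z$ are zeros of $y-S_w^\top\xi'$ with the same index, so $Y-Z$ is positive by \eqref{eqQR}.

We map $B$ onto $\overline\D$, subtract a constant from $Y$, divide by $\varrho_js_j$, and use $iw/s_j$ as the parameter. By \eqref{eqComparison}, Lemma \ref{lemTopological} applies with $\delta\lesssim C_1^{-1}+2^{-3j/4}$. Given $\varepsilon$, if $C_1$ and $j_0$ are large, then $Y$ is within $\varepsilon\varrho_js_j$ of a holomorphic function on $\frac34B$. The interior oscillation of a holomorphic function is controlled by its imaginary part, so \eqref{eqYBounds} gives
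\begin{equation}\label{eqImprovement}
\osc_{\frac12B}Y\lesssim\varepsilon\varrho_js_j+\fint_B|\im Y|\lesssim\varepsilon\varrho_js_j+2^{j/2}Rt\lesssim(\varepsilon+2^{-j/4})\varrho_js_j.
\end{equation}
We fix $\varepsilon$ small, then $C_1$ and $j_0$ large, and finally $c_0$ small, so that $\sum_{j\ge j_0}\varrho_j\le R/2$.

We claim that $\osc_{B(k,\varrho_j)}Y\le\varrho_js_j$ whenever $j\ge j_0$ and $|k|\le R-\sum_{i\ge j}\varrho_i$. For large $j$ this follows from $|Y|\lesssim R$. If it holds for $j+1$, then \eqref{eqImprovement} applies to the disks of radius $\varrho_{j+1}$ centered in $B(k,\varrho_j)$. Two points of $B(k,\varrho_j)$ are joined by at most twelve steps of length $\varrho_{j+1}/2$, so the claim holds for $j$. The case $j=j_0$, applied along a radius, gives \eqref{eqYSup}.

We conclude as in \cite{AP}. Let $Z(w,k)=\log(S_w(k)^\top\xi/\xi)$. If $|w|\ge Ct$, then by (a) and \eqref{eqYSup} the positive function $Y-Z(w,\cdot)$ winds once along $|k|=R/2$. So it vanishes only at $k=0$. For fixed $k\ne0$, the function $Z(w,k)-ikw$ is bounded in $w$. Hence $Z(w,k)=Y(k)$ for some $w$, and $|w|\le Ct$. This is (b), which is trivial for $k=0$.
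\end{proof}

\subsection{Recovering the conductivity}
We now show that a displacement of size $t$ costs only $\omega(t)$.

\begin{proposition}\label{propoRecovery}
Let $C/R\le t\le1$ and $E_t'=E_t\cup(E_t-t)$. Then
$$|E_t'|\lesssim(\alpha^2/t)^{p^*},\qquad\norm{\gamma_1-\gamma_2}_{L^p(\D\setminus E_t')}\lesssim\omega(t).$$
\end{proposition}

\begin{proof}
We normalize at the scale $t$. It suffices to estimate $\ell_1^t-\ell_2^t$. Fix $z\in\D\setminus E_t'$ and let $b=\M d_t(z)+\omega(t)$, where $d_t$ corresponds to $\gamma_2$. Since $\norm b_{L^p(\D)}\lesssim\omega(t)$, we may assume that $b$ is small. Put
$$T_w(k)=\Psi_2^t(z+tw,k)\Psi_2^t(z,k)^{-1},\qquad\Y=\big\{(\Psi_2^t(z,\cdot)^\top)^{-1}u:\ u\text{ is a solution}\big\}.$$
By \eqref{eqQR}, $\Y$ is a real vector space of quasiregular maps. It contains the constants and every $T_w^\top\xi$.

\emph{Step 1: a new frequency variable.} The map $\kappa=\log(T_1^\top1)$ is quasiregular, and $|\kappa-ikt|\le Rt/10+C$ by Proposition \ref{propoDisplacement}(a) and \eqref{eqTranspose}. Let $J=\lceil5/\sigma\rceil$ and $C_0=2\cdot8^J$. As $Rt$ is large, the argument principle shows that $\kappa$ maps $\{|k|\le R/2:|\kappa|\le C_0\}$ homeomorphically onto $C_0\overline\D$, preserving orientation. We use $\kappa$ as the coordinate on this set.

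Lemma \ref{lemAffine}(b) gives $|\kappa-t\lambda|\lesssim b^\sigma(1+t|\lambda|)$. Thus $t\lambda$ is bounded on this set. By the same lemma and \eqref{eqTranspose},
\begin{equation}\label{eqExponentials}
T_w^\top\xi=\xi e^{\kappa w}\big(1+O(b^\sigma(1+|w|))\big)\qquad\text{for }|\kappa|\le C_0,\ |w|\le b^{-\sigma}.
\end{equation}
At $k=0$ we have $L_1=\ell_2^t$, so $t|\lambda|\le b$ and $|\kappa(0)|\le1$.

\emph{Step 2: approximation in $\Y$.} Let $n=\lfloor b^{-\sigma/4}\rfloor$ and $8\le\varrho\le C_0/2$. For a polynomial $P=\sum_{j\le n}P_j\kappa^j$ define
$$y_P=P_0+\sum_{j=1}^nj!\fint_{|w|=j/\varrho}T_w^\top(P_jw^{-j})\,|dw|\in\Y.$$
Suppose $|P_j|\lesssim\varrho^{-j}$. By \eqref{eqExponentials} and Stirling's formula, $|y_P-P|\lesssim n^3b^\sigma\lesssim1/n$ on $|\kappa|\le\varrho$.

\begin{claim}
If $y\in\Y$ and $|y|\le1$ on $|\kappa|\le2\varrho$, then there is $P$ with $|P_j|\le\varrho^{-j}$ such that $|y-y_P|\lesssim b^{\sigma/5}$ on $|\kappa|\le\varrho/4$.
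\end{claim}

To see this, apply Lemma \ref{lemTopological} on $|\kappa|\le2\varrho$, comparing $y$ with the maps $y_P$ for affine $P$. By \eqref{eqExponentials} we can take $\delta\lesssim b^\sigma$, so $y$ is Lipschitz up to an error $O(b^\sigma)$ on $|\kappa|=\varrho$. Write its Fej\'er mean of order $n$ on this circle as $P+\overline Q$, with $Q(0)=0$ and $|P_j|,|Q_j|\le\varrho^{-j}$. On the circle,
$$|y-P-\overline Q|\lesssim n^{-1}\log n\lesssim b^{\sigma/5}.$$
This extends to the disk by the maximum principle for $\re(y-y_{P+Q})$ and $\im(y-y_{P-Q})$. So the quasiregular map $y-y_P$ equals $\overline Q+O(b^{\sigma/5})$. If $Q$ mapped a subdomain univalently onto a disk of radius $Cb^{\sigma/5}$, with $C$ large, then $y-y_P$ would wind negatively around a point. By Bloch's theorem, $|Q'|\lesssim b^{\sigma/5}$ on $|\kappa|\le\varrho/4$. The claim follows.

We apply the claim $J$ times, each time to the previous remainder, dividing $\varrho$ by $8$. We find that every $y\in\Y$ with $|y|\lesssim1$ on $|\kappa|\le C_0$ satisfies
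\begin{equation}\label{eqRepresentation}
y=\int_{|w|\le n}T_w^\top\xi(w)\,d\mathfrak m(w)+O(b)\quad\text{on }|\kappa|\le2,\qquad\text{with }|\xi(w)|\lesssim1.
\end{equation}
Here $\mathfrak m$ is a fixed measure. It has a unit atom at $0$ and uniform mass $j!/j^j$ on each circle $|w|=j/\varrho$, for the $J$ values of $\varrho$. In particular $\int e^{3|w|}d\mathfrak m<\infty$.

\emph{Step 3: the antilinear part.} For $j=0,1$ let
$$G_j=D_1^t(z+jt)\,\widehat F_1(z+jt,k)\,\Psi_2^t(z,k)^{-1},\qquad G_jv=A_j(k)v+B_j(k)\bar v.$$
Then $B_0(0)=\sinh(\ell_1^t(z)-\ell_2^t(z))$. The functions $G_j^\top1$ and $G_j^\top i$ belong to $\Y$. They are bounded on $|\kappa|\le C_0$, by Proposition \ref{propoDisplacement}(b) at $z+jt$ and \eqref{eqExponentials}. So they have representations \eqref{eqRepresentation}. Insert these in $2\overline{B_j}=G_j^\top1+iG_j^\top i$, replace $T_w^\top$ by $e^{iktw}$ and drop the error. This defines bounded holomorphic functions $2H_j(k)$ on $|k|\le1/t$.

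Let $\Theta^{(1)}$ and $\Theta^{(2)}$ be the functions of Lemma \ref{lemIncrements} for the two conductivities, and put
$$\mathcal E(z,k)=b+\Theta_1^{(1)}+\Theta_1^{(2)}+\int e^{2|w|}\Theta_w^{(2)}\,d\mathfrak m(w).$$
Suppose that $|k|\le1/t$ and $\mathcal E<1$. Then $|\kappa|\le2$, and $\norm{T_w-e^{iktw}}\lesssim e^{2|w|}\Theta_w^{(2)}$ for $|w|\le n$ (use \eqref{eqExponentials} when $\Theta_w^{(2)}=1$). Hence $\overline{B_j}=H_j+O(\mathcal E)$. Also $G_1=e^{ikt}G_0+O(\mathcal E)$, because $e^{-R}\lesssim\omega(t)$. It follows that
$$|H_1-e^{-i\bar kt}H_0|\lesssim\mathcal E,$$
and this is trivial when $\mathcal E\ge1$. We integrate against $\partial_{\bar k}(e^{i\bar kt}\phi_{1/t}(k))$. The term with $H_1$ vanishes, and the mean value property gives
$$|H_0(0)|\lesssim\fint_{|k|\le1/t}\mathcal E(z,k)\,dk.$$
Finally $T_w(0)=D_2^t(z+tw)D_2^t(z)^{-1}$, so \eqref{eqRepresentation} at $k=0$ yields
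$$|\ell_1^t(z)-\ell_2^t(z)|\lesssim\fint_{|k|\le1/t}\mathcal E(z,k)\,dk+\int|\ell_2^t(z+tw)-\ell_2^t(z)|\,d\mathfrak m(w).$$
By Lemma \ref{lemIncrements}, the right-hand side has norm $O(\omega(t))$ in $L^p(\D)$.
\end{proof}

\section{Conductivities with many common eigenvalues}\label{secExamples}

This section is independent of the previous three, and so is its notation. The DtN map of a radial conductivity in a disk is diagonal in the basis $e^{\pm in\vartheta}$. Its \emph{first $N$ eigenvalues} are those with $1\le n\le N$.

\begin{proposition}\label{propoExamples}
There is $c_*=c_*(K)>0$ with the following property. Let $N\in\mathbb N$, $0<t\le l\le r\le1$ and $\beta>0$ satisfy
$$Nt\ge\frac1{c_*},\qquad t\le c_*l,\qquad Nl\ge(Nr)^{1/3},\qquad\frac1{Nr}\le\beta\le c_*\min\big\{1,Nt\sqrt{t/r}\big\}.$$
Then there are radial $\gamma_1,\gamma_2\in\G(K,\D)$ with the same first $N$ eigenvalues such that $\norm{\gamma_1-\gamma_2}_2\gtrsim\beta r$ and, for $1\le p\le\infty$,
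\begin{equation}\label{eqModulusExample}
\omega_p\gamma_j(y)\lesssim_p\sqrt{t/l}\,(rl)^{1/p}\min\{1,Ny\}+\beta r^{2/p}\min\{1,y/t\}+\frac{\min\{1,y\}}{Nr}.
\end{equation}
\end{proposition}

The first term comes from a layer of radius about $r$ and width $l$, oscillating at the scale $1/N$. It displaces by $t$ an inner pattern of amplitude $\beta$ and wavelength $t$, which accounts for the second term.

Put $M=Nr$, $L=Nl$ and $T=Nt$. The hypotheses give
\begin{equation}\label{eqParameters}
c_*^{-1}\le T\le c_*L,\qquad M^{1/3}\le L\le M\le N,\qquad\beta/T\le c_*M^{-1/3}.
\end{equation}
The constants $c,C$ below are absolute, and $c_*$ is chosen last. In particular $M$ is as large as we wish. A quantity is \emph{negligible} if it is $O(e^{-cM^{2/3}})$.

\subsection{Scattering on the line}
For real $q\in L^1\cap L^2(\R)$ consider the system
$$\psi'=U\psi,\qquad U=\begin{pmatrix}-\zeta&q\\q&\zeta\end{pmatrix}.$$
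For $\zeta=i\lambda\in i\R$, the solution asymptotic to $(e^{-\zeta x},0)$ at $+\infty$ is asymptotic to $(ae^{-\zeta x},be^{\zeta x})$ at $-\infty$. The reflection coefficient is $f=b/a$. We write $g^*(\zeta)=g(-\zeta)$, and norms of functions of $\zeta$ are taken on $i\R$.

We use the following classical facts (see \cite[Part I]{FT} and \cite{FHMP}). We have $|a|^2=1+|b|^2\le e^{2\norm q_1}$ on $i\R$, and $b(0)=-\sinh\int q$. The reflection coefficient of $q(-x)$ is $b^*/a$. If $q$ is supported in $[-x_1,x_1]$, then $a$ and $b$ are entire, of exponential types at most $4x_1$ and $2x_1$. For $\re\zeta>0$,
\begin{equation}\label{eqOuter}
\log a(\zeta)=\frac1\pi\int\frac{\log|a(i\lambda)|}{\zeta-i\lambda}\,d\lambda.
\end{equation}
The first two trace formulas, the second one for $q\in C_c^\infty$, are
\begin{equation}\label{eqTrace}
\int\log|a(i\lambda)|\,d\lambda=\frac\pi2\int q^2,\qquad\int\lambda^2\log|a(i\lambda)|\,d\lambda=\frac\pi8\int(q'^2+q^4).
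\end{equation}

Let $\mathsf F(y)=\frac1\pi\int f(i\lambda)e^{2i\lambda y}d\lambda$. By \cite[Theorem 1.1 and Corollary 1.2]{FHMP}, $q\mapsto\mathsf F$ is a bijection onto the set of real $\mathsf F\in L^1\cap L^2$ with $\norm f_\infty<1$. The Gelfand--Levitan--Marchenko equation gives the inverse map:
\begin{equation}\label{eqMarchenko}
q(x)=-\mathsf F(x)-\big\langle\mathsf F_x,\ \mathsf H_x(I-\mathsf H_x^2)^{-1}\mathsf F_x\big\rangle_{L^2(0,\infty)}.
\end{equation}
Here $\mathsf F_x(y)=\mathsf F(x-y)$, and $\mathsf H_x$ is the operator with kernel $\mathsf F(x-y-y')$. Its norm is at most $\min\{\norm f_\infty,\norm{\mathsf F_x}_{L^1(0,\infty)}\}$. Two consequences are immediate.
\begin{itemize}
\item[(M1)] If $e^{-2X\zeta}f$ is in the Hardy space $H^2$ of the right half-plane, then $q=0$ for $x<-X$.
\item[(M2)] If $\tilde f^*=\overline{\tilde f}$ on $i\R$ and $\|\tilde f-f\|_{L^1\cap W^{1,2}}\le\delta\le\frac14e^{-2\norm q_1}$, then $\tilde f$ is the reflection coefficient of a real $\tilde q$, and $\norm{\tilde q-q}_\infty\lesssim(1+\norm q_2^2)e^{C\norm q_1}\delta$.
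\end{itemize}

Suppose now that $h=0$ for $x\le-X$, that $q=h'$, and that
\begin{equation}\label{eqRadial}
\gamma(z)=e^{2h(x)},\qquad|z|=e^{-(x+X)/M}.
\end{equation}
The function $u(x)e^{in\vartheta}$ solves the conductivity equation if and only if $\psi=e^h(u-u'/\zeta,\ u+u'/\zeta)$ solves the system with $\zeta=n/M$. The function $e^{-2X\zeta}f$ extends to $\re\zeta>0$ as the value of $\psi_2/\psi_1$ at $-X$ for the decaying solution, and it is bounded by $1$ there. Writing $f_n$ for its value at $n/M$, the $n$-th eigenvalue on the disk $\varrho\D$, $\varrho\geq1$, is
\begin{equation}\label{eqEigenvalues}
\frac n\varrho\,\frac{1-\varrho^{-2n}f_n}{1+\varrho^{-2n}f_n}.
\end{equation}

\subsection{A layer which delays without reflecting}

\begin{lemma}\label{lemLayer}
There is $h_D$ supported in $[-4M,4M]$, with $\norm{h_D}_p+\norm{h_D'}_p\lesssim\sqrt{T/L}\,L^{1/p}$ for $1\le p\le\infty$, such that the coefficients $a_D,b_D$ of $h_D'$ have the following property. Both $b_D$ and $a_D^*/a_D-e^{-2\Phi}$ are negligible on $i[-\frac1{16},\frac1{16}]$, where $\Phi$ is odd, holomorphic and $O(T)$ on $|\zeta|\le\frac1{10}$, real on the real axis, and $d:=\Phi'(0)\approx T$.
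\end{lemma}

\begin{proof}
Let $\Lambda=\min\{L,M^{2/3}\}$ and let $A$ be the convolution of $\sqrt{T/L}\,\chi_{[0,L]}$ with the Gaussian $(\Lambda\sqrt\pi)^{-1}e^{-x^2/\Lambda^2}$. It is entire, and
$$|A(x)|\lesssim\sqrt{T/L}\,\exp\big(-\operatorname{dist}(\re x,[0,L])^2/\Lambda^2\big)\qquad\text{for }|\im x|\le2\Lambda.$$
Let $h$ be $A(x)\sin x$, cut off smoothly at distance $M$ from $[0,L]$, and let $q=h'$. The norm bounds hold for $h$, and also for $q'$. Moreover $\norm q_2^2\approx T$.

Let $\zeta\in i[-\frac14,\frac14]$. The quotient $g=\psi_2/\psi_1$ solves the Riccati equation
\begin{equation}\label{eqRiccati}
g'=2\zeta g+q(1-g^2).
\end{equation}
To approximate it, put $Q(x,y)=A(x)\cos y+A'(x)\sin y$, $g_0=0$ and
$$g_{n+1}=(\partial_y-2\zeta)^{-1}\big(Q(1-g_n^2)-\partial_xg_n\big).$$
These functions are holomorphic in $x$ and change sign under $y\mapsto y+\pi$. On such functions $(\partial_y-2\zeta)^{-1}$ is bounded in the supremum norm.

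Start from any disk of radius $\Lambda$ centered on $\R$, and reduce the radius by a large constant at each step. By Cauchy's estimate and the smallness of $Q$, the supremum of $|g_{n+1}-g_n|$ is at least halved at each step. So for $n=\lfloor c\Lambda\rfloor$ the function $g_n(x,x)$ is small, it solves \eqref{eqRiccati} up to $O(e^{-c\Lambda})$, and it is $O(e^{-c\Lambda})$ at both ends of the support of $q$. The flow of \eqref{eqRiccati} consists of hyperbolic isometries of $\D$, so errors are not amplified. Since $\Lambda\ge M^{1/3}$, we conclude that
\begin{equation}\label{eqSmallB}
|b|\lesssim e^{-c\Lambda}\qquad\text{on }i[-\tfrac14,\tfrac14].
\end{equation}

If $\Lambda=M^{2/3}$ we take $h_D=h$. Otherwise $\Lambda=L$, and we filter $b$. Convolve $\chi_{[-3/16,3/16]}$ with a Gaussian of variance $M^{-2/3}$ and truncate the Fourier transform to $[-M,M]$. This gives a bounded even real function $\chi(\lambda)$ of exponential type $M$. The function $1-\chi$ is negligible for $|\lambda|\le\frac18$, and $\chi$ is negligible in $L^2\cap L^\infty(|\lambda|\ge\frac14)$.

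Put $b_D=(1-\chi)b$ and define $a_D$ by \eqref{eqOuter} with $|a_D|^2=1+|b_D|^2$. We have $\norm q_1\lesssim\sqrt{c_*}\,L$. So \eqref{eqSmallB} and Bernstein's inequality show that $b_D-b$ is $O(e^{-cL})$ in $L^1\cap W^{1,2}$. Then $a_D/a-1$ is $O(e^{-cL})$ in $W^{1,2}$, and $b_D/a_D-b/a$ is $O(e^{-cL})$ in $L^1\cap W^{1,2}$. By (M2), $b_D/a_D$ comes from a potential $q_D=q+O(e^{-cL})$. By (M1), applied to $b_D/a_D$ and to $b_D^*/a_D$, it is supported in $[-4M,4M]$. Since $b_D(0)=0$, so is its primitive $h_D$.

In both cases $b_D$ is negligible for $|\lambda|\le\frac18$. Define
$$\Phi(\zeta)=\frac1\pi\int_{|\lambda|>1/8}\frac{\zeta\log|a_D(i\lambda)|}{\zeta^2+\lambda^2}\,d\lambda.$$
By \eqref{eqOuter}, $\log a_D-\Phi$ is the Cauchy integral over $[-\frac18,\frac18]$ of a negligible function with Lipschitz constant at most $e^{CM}$. So it is negligible for $|\lambda|\le\frac1{16}$. Finally, $\log|a_D|-\log|a|$ is $O(e^{-c\Lambda})$ in $L^1$. Thus \eqref{eqTrace} for $q$ gives $\Phi=O(T)$ and, with the Cauchy--Schwarz inequality, $\Phi'(0)\gtrsim T$.
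\end{proof}

Fix $\chi_0\in C_c^\infty(4,7)$ equal to $1$ on $[5,6]$, and define the first medium by
$$h_1=h_D+h_S,\qquad h_S(x)=\beta\chi_0(x/M)\cos(\pi x/d).$$
Let $f_1$ and $f_S$ be the reflection coefficients of $h_1'$ and $h_S'$. Then $f_1=(b_D+a_D^*f_S)/(a_D+b_D^*f_S)$, so
\begin{equation}\label{eqF1}
f_1-e^{-2\Phi}f_S\ \text{ is negligible on }i[-\tfrac1{16},\tfrac1{16}].
\end{equation}

\subsection{Moving the pattern}
The factor $e^{-2d\zeta}$ corresponds to a translation by $d$, which is half a period of $h_S$. We need to realize the full factor $e^{-2\Phi}$. Let $c_1=1/100$.

\begin{lemma}\label{lemFlow}
There is $h_0$ supported in $[-x_1,x_1]$, with $x_1=CM$, such that $|h_0'|\lesssim\beta/T$ and $|h_0+h_S|\le\beta/2$, and such that the reflection coefficient $f_0$ of $h_0'$ differs negligibly from $f_1$ on $i[-2c_1,2c_1]$.
\end{lemma}

\begin{proof}
\emph{Step 1: extension of $\Phi$.} Let $\epsilon=16c_1^2/\log M$ and consider the strip $\Sigma=\{\zeta=\xi+i\lambda:|\xi|<2\epsilon\}$. In $\Sigma$ the function $G=\exp(\zeta^2-Me^{\zeta^2/\epsilon})$ satisfies
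$$|G|\lesssim e^{-\lambda^2},\qquad|G|\approx e^{-\lambda^2}\ \text{ if }|\lambda|\ge4c_1,\qquad|G|\lesssim e^{-M^{3/4}/2}\ \text{ if }|\lambda|\le2c_1.$$
Take an even cutoff $\chi\in C_c^\infty(-5c_1,5c_1)$ equal to $1$ on $[-4c_1,4c_1]$. Put $\tilde\chi=\chi(\lambda)-i\xi\chi'(\lambda)$, so that $\db\tilde\chi=O(\epsilon)$ in $\Sigma$, and
$$\tilde\Phi=\Phi\tilde\chi-G\,\Cau\big(\chi_\Sigma\,\Phi\,\db\tilde\chi/G\big)=\Phi\tilde\chi+O(T\epsilon|G|).$$
This function is holomorphic in $\Sigma$, odd, and real on the real axis. It satisfies $|\tilde\Phi|\lesssim Te^{-\lambda^2}$ and $|\re\tilde\Phi|\lesssim T\epsilon$, and $\tilde\Phi-\Phi$ is negligible for $|\lambda|\le2c_1$. Let $d\mathfrak n=\tilde\Phi(\kappa)\,d\kappa/(2\pi i)$ on the line $\re\kappa=\epsilon$. This measure has total variation $O(T)$, and by Cauchy's formula
\begin{equation}\label{eqCauchy}
\int\Big(\frac1{\zeta-\kappa}+\frac1{\zeta+\kappa}\Big)d\mathfrak n(\kappa)=-\tilde\Phi(\zeta),\qquad|\re\zeta|<\epsilon.
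\end{equation}

\emph{Step 2: the flow.} Let $\norm q=\norm{\widehat q}_1$ be the norm of the Wiener algebra, and let $\norm q_\pm=\norm{e^{\pm\epsilon x}q}$. For $\re\kappa=\epsilon$, the operators $(\partial_x\mp2\kappa)^{-1}$ have norm at most $1/\epsilon$ for all three norms. If $\norm q\le c\epsilon$, a contraction argument gives small solutions $g_\pm$ of \eqref{eqRiccati} with $\zeta=\pm\kappa$. They depend smoothly on $q$, and $g_\pm=(\partial_x\mp2\kappa)^{-1}q+O(\epsilon^{-3}\norm q^3)$. Consider the evolution
$$\dot q=4\int\frac{g_++g_-}{1-g_+g_-}\,d\mathfrak n=\partial_x\int\frac2\kappa\,\frac{g_+-g_-}{1-g_+g_-}\,d\mathfrak n,\qquad q(0)=h_S'.$$
The second equality follows from \eqref{eqRiccati}. The flow preserves real functions. By \eqref{eqCauchy} it has the form $\dot q=-2\tilde\Phi(\partial_x/2)q+\mathcal N$, where $\mathcal N=\partial_x\mathcal N_1$ and
$$\norm{\mathcal N}+\norm{\mathcal N_1}\lesssim T\epsilon^{-4}\norm q^3,\qquad\norm{\mathcal N}_\pm\lesssim T\epsilon^{-4}\norm q^2\norm q_\pm.$$

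The linear group is isometric for $\norm\cdot$. For $\norm\cdot_\pm$ its norm at time $s\geq0$ is at most $e^{CT\epsilon s}$. We have $\norm{h_S'}\lesssim\beta/T$, and $T\epsilon^{-4}(\beta/T)^2\lesssim M^{-1/3}\log^4M$ by \eqref{eqParameters}. So the solution exists up to time $1$, with $\norm q\lesssim\beta/T$ and $|q(x)|\le e^{\epsilon(CM-|x|)}$. By Duhamel's formula, the primitive $h$ of $q(1)$ satisfies
$$h=e^{-2\tilde\Phi(\partial_x/2)}h_S+O(\beta M^{-1/2}).$$
For real $\xi$, the difference $2\tilde\Phi(i\xi/2)-id\xi$ is $O(T|\xi|^3)$ up to a negligible term. Hence
$$h=h_S(\cdot-d)+O\big(\beta(T^{-2}+M^{-1/2})\big)=-h_S+O(c_*\beta).$$

\emph{Step 3: the reflection coefficient.} Let $\sigma_3=\operatorname{diag}(1,-1)$ and
$$P(\kappa)=\frac1{1-g_+g_-}\begin{pmatrix}1+g_+g_-&-2g_-\\2g_+&-1-g_+g_-\end{pmatrix}.$$
Define $P(-\kappa)$ by exchanging $g_+$ and $g_-$. By \eqref{eqRiccati}, $P(\pm\kappa)'=[U(\pm\kappa),P(\pm\kappa)]$. Therefore, for $\zeta\in i\R$, the matrix
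$$W=-\int\Big(\frac{P(\kappa)}{\zeta-\kappa}+\frac{P(-\kappa)}{\zeta+\kappa}\Big)d\mathfrak n$$
satisfies $W'-[U,W]=-\int[\sigma_3,P(\kappa)+P(-\kappa)]\,d\mathfrak n=\dot U$. By \eqref{eqCauchy}, $W\to\tilde\Phi(\zeta)\sigma_3$ as $x\to\pm\infty$.

If $\psi$ is the solution defining $a$ and $b$, then $\dot\psi-(W-\tilde\Phi)\psi$ solves the system and vanishes at $+\infty$. So it is zero. Letting $x\to-\infty$ gives $\dot a=0$ and $\dot b=-2\tilde\Phi b$. Thus $q(1)$ has reflection coefficient $e^{-2\tilde\Phi}f_S$.

We obtain $h_0$ by cutting off $h$ near $|x|=x_1=CM$, where $h$ and $h'$ are below $e^{-\epsilon M}$. Since $\norm{h'}_1\lesssim M^{2/3}$, Gronwall's inequality shows that the reflection coefficient changes negligibly. The lemma follows from \eqref{eqF1}.
\end{proof}

\subsection{Matching the eigenvalues}
Let $X=M\log(C_2N/M)$, with $C_2$ large. In particular $X\ge x_1$.

\begin{lemma}\label{lemMatching}
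There is a real $q_2$, vanishing for $x<-X$, with $|q_2-h_0'|\le M^{-10}e^{-|x|/M}$, whose reflection coefficient agrees with $f_1$ at $n/M$ for $1\le n\le N$.
\end{lemma}

\begin{proof}
Let $\mathcal B(\zeta)=e^{2X\zeta}\prod_{n=1}^N\frac{n-M\zeta}{n+M\zeta}$. For $M\zeta=u_1+iu_2$ we have
$$\log|\mathcal B|=\int_{-u_1}^{u_1}\Big(\log\frac{C_2N}M-\sum_{n=1}^N\re\frac1{n+s+iu_2}\Big)ds.$$
If $|s|\le\frac78$, the sum equals $\log N+O(\log(2+|u_2|))$. If $|u_2|=c_1M$, it is at most $\log(N/M)+C$ for every real $s$. So, for $C_2$ large,
\begin{align*}
|\mathcal B|^{\pm1}&\le(M|1+\zeta|)^{C_3}&&\text{if }|\re\zeta|\le\tfrac7{8M},\\
|\mathcal B|^{-1}&\le e^{-(2x_1+M)\re\zeta}&&\text{if }|\im\zeta|=c_1,\ \re\zeta\ge0.
\end{align*}
Let $\Gamma$ be the positively oriented boundary of $\{\re\kappa>\frac7{8M},\ |\im\kappa|<c_1\}$. Fix an integer $m\ge C_3+2$ and define, for $\zeta$ outside this half-strip,
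$$\delta(\zeta)=\frac{\mathcal B(\zeta)}{2\pi i(1+\zeta)^m}\int_\Gamma\frac{(1+\kappa)^m(f_1-f_0)(\kappa)}{\mathcal B(\kappa)(\zeta-\kappa)}\,d\kappa.$$
By the residue theorem, $e^{-2X\zeta}\delta$ extends to a real rational function in $H^2$ of the right half-plane, and $\delta=f_1-f_0$ at the points $n/M$.

The function $e^{-2x_1\kappa}(f_1-f_0)$ is bounded by $2$ in the half-plane and is negligible on $i[-2c_1,2c_1]$. By the two constants theorem it is negligible on $\Gamma\cap\{\re\kappa\le1\}$. On the rest of $\Gamma$ we have the factor $e^{-M\re\kappa}$ to spare. Hence
\begin{equation}\label{eqDelta}
|1+\zeta|^2|\delta(\zeta)|\ \text{ is negligible for }|\re\zeta|\le\tfrac3{4M}.
\end{equation}
By \eqref{eqParameters}, $\norm{h_0'}_1\lesssim c_*M^{2/3}$. So factors $M^Ce^{C\norm{h_0'}_1}$ preserve negligibility. By (M2), $f_0+\delta$ is the reflection coefficient of a potential $q_2$ with $\norm{q_2-h_0'}_\infty$ negligible. By (M1), $q_2=0$ for $x<-X$.

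It remains to prove the decay. For $y\le-x_1$, only $\delta$ contributes to the function $\mathsf F(y)$ of $q_2$. Moving the line of integration to $\re\zeta=\frac1{2M}$ shows that $e^{|y|/M}\mathsf F(y)$ is negligible there. By \eqref{eqMarchenko}, so is $e^{|x|/M}q_2(x)$ for $x\le-x_1$.

For $x\ge x_1$ we reflect. Let $a,b$ be the coefficients of $h_0'$ and $a_2,b_2$ those of $q_2$. On $i\R$,
$$\frac{|a|^2}{|a_2|^2}=|a|^2(1-|f_0+\delta|^2)=1-\mathcal E,\qquad\mathcal E=\delta ab^*+\delta^*a^*b+\delta\delta^*aa^*.$$
The function $\mathcal E$ is holomorphic in the strip of \eqref{eqDelta} and satisfies the same estimate. Move the line of integration in \eqref{eqOuter} to $\re\zeta=-\frac3{4M}$. We see that $o=a_2/a$ extends to $|\re\zeta|\le\frac1{2M}$, with $o-1$ negligible in $L^2\cap L^\infty$ of each vertical line. Therefore
$$\frac{b_2^*}{a_2}-\frac{b^*}a=\frac{b^*}a\Big(\frac{o^*}o-1\Big)+\frac{a^*\delta^*o^*}{a\,o}$$
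is holomorphic for $0\le\re\zeta\le\frac1{2M}$, where $|a|\ge1$, and it is negligible in $L^1$ of each vertical line. The previous argument now applies to $q_2(-x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propoExamples}]
Let $h_2(x)=\int_{-\infty}^xq_2$, and define $\gamma_j$ from $h_j$ by \eqref{eqRadial}. We have $|h_j|\lesssim\sqrt{c_*}$, so $\gamma_j\in\G(K,\D)$. By Lemma \ref{lemMatching} and \eqref{eqEigenvalues}, the first $N$ eigenvalues agree.

For $|x|\le x_1$ we have $|z|\approx r$ and $|\nabla_zx|\approx N$, and the area element is comparable to $(r/N)\,dx$. By Lemmas \ref{lemFlow} and \ref{lemMatching}, $|h_1-h_2|\ge\beta/2$ wherever $|h_S|\ge3\beta/4$. This gives $\norm{\gamma_1-\gamma_2}_2\gtrsim\beta r$.

By Lemma \ref{lemLayer}, the $p$-modulus of $h_D$, as a function of $z$, is bounded by the first term in \eqref{eqModulusExample}. Those of $h_S$ and $h_0$ are bounded by the second. The remainder $g=h_2-h_0$ is supported in $\overline\D$ and satisfies
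$$|g|+(r+|z|)|\nabla_zg|\lesssim M^{-9}\frac r{r+|z|}.$$
For $p\le2$ we have $\norm g_{W^{1,p}}\lesssim M^{-9}$, which is covered by the third term. For $p>2$ we have $\omega_pg(y)\lesssim M^{-9}r^{2/p}\min\{1,y/r\}$, which is covered by the second.
\end{proof}

\section{End of the proof}\label{secFinal}

\subsection{Upper bounds}
For $p=2$, Proposition \ref{propoRecovery} gives
$$\norm{\gamma_1-\gamma_2}_2\lesssim\omega(t)+\alpha^2/t\qquad\text{for }C/R\le t\le1.$$
This is trivial for $t>1$. For $t<C/R$ it follows from the case $t=C/R$, because $\omega(C/R)\lesssim\alpha\lesssim\alpha^2R$. For $1\le p<2$ we have $\omega_2\gamma\lesssim\omega^{p/2}$, and $\omega^{p/2}$ is concave. This proves the upper bound in (i).

Let $2<p<4$. Put $t_0=\max\{\alpha^2,C/R\}$, $t_j=2^jt_0$ and $r_j=(\alpha^2/t_j)^{p^*/2}\le1$. Then $t_j=\alpha^2r_j^{1-4/p}$ and $|E_{t_j}'|\lesssim r_j^2$. Let $J$ be the first index for which $\omega(t_J)\ge r_J^{2/p}$ or $t_J>\frac12$. Split $\D$ according to the first $j\le J$ with $z\notin E_{t_j}'$, if there is one. Proposition \ref{propoRecovery} and H\"older's inequality give
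$$\norm{\gamma_1-\gamma_2}_2^2\lesssim\omega(t_0)^2+\sum_{j=1}^Jr_j^{2-4/p}\omega(t_j)^2+r_J^2\lesssim\alpha^2+E(1)^2+\sum_{j=0}^JE(r_j)^2.$$
The $r_j$ form a geometric sequence, and $E(r)\approx E(r')$ when $r\approx r'$. So the upper bound in (iii) holds for all $2<p<4$.

If $3<p<4$, concavity gives $E(r)\le r^{2-6/p}\omega(\alpha^2)$, and the upper bound in (ii) follows. For $p\ge4$ it follows from the case $p=7/2$ by H\"older's inequality.

\subsection{Lower bounds}
Suppose that two radial conductivities in $\G(K,\D)$ share their first $N$ eigenvalues. By \eqref{eqEigenvalues}, their DtN maps on $2\D$ differ by $O(4^{-N})$. We rescale $2\D$ to a disk contained in $\Omega$. By Section \ref{secReduction}, the DtN maps on $\Omega$ then differ by at most $\rho$ if $N=\lceil|\log\rho|\rceil$ and $\rho$ is small. We may take $\alpha=\omega(1/N)$. It is enough to achieve $\omega_p\gamma_j\lesssim\omega$, since we can then apply the construction to $\omega/C$. The last term of \eqref{eqModulusExample} is at most $\omega(y)$ as soon as $Nr\ge1/\omega(1)$.

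\emph{The bound $\eta\gtrsim\alpha$.} We use the Borsuk--Ulam theorem, as in the proof of the Hobby--Rice theorem in \cite{Pin}. Let $P$ range over the unit sphere of the real polynomials of degree at most $N$. Let $s_P$ be $\chi_{[1/4,3/4]}\operatorname{sign}P$, mollified at the scale $1/(100N)$, and put $\gamma_P(z)=\exp(\alpha s_P(|z|))$. Then $\omega_p\gamma_P(y)\lesssim\alpha\min\{1,Ny\}\le\omega(y)$. Since $P$ has at most $N$ zeros, $\norm{\gamma_P-\gamma_{-P}}_2\gtrsim\alpha$. The first $N$ eigenvalues depend continuously on $P$, so they agree for some antipodal pair.

\emph{The case $2\le p\le\infty$.} We show that $\eta\gtrsim E(r)$ for every $0<r\le1$. By the previous paragraph we may assume that $E(r)\ge C'\alpha$, with $C'$ large. Take
$$l=r,\qquad t=\alpha^2r^{1-4/p},\qquad\beta=c_*\min\{1,\omega(t)r^{-2/p}\}.$$
Then $\sqrt{t/r}=\alpha r^{-2/p}\le\alpha/r\le1/C'$. Also $\omega(t)\ge C'\alpha$, so that $Nt\ge C'$ and $\omega(t)\le Nt\alpha$. These inequalities give the hypotheses of Proposition \ref{propoExamples}. The first two terms in \eqref{eqModulusExample} are at most $\alpha\min\{1,Ny\}$ and $\omega(t)\min\{1,y/t\}$, and hence at most $\omega(y)$. Finally $\beta r=c_*E(r)$.

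This proves the lower bound in (iii), and $r=1$ gives the one in (ii). For $p=2$, the solution of $r=\omega(\alpha^2/r)$ gives the one in (i).

\emph{The case $1\le p<2$.} Define $l$ and $r$ by $r=\omega(l)^{p/2}$ and $rl=\alpha^p$. The infimum in (i) is at most $2r$. Since $N\alpha^{p/2}\to\infty$, for large $N$ we have $1/N\le l\le\alpha^{p/2}\le r\le1$. Concavity gives $r\le Nl\,\alpha^{p/2}=Nl\sqrt{rl}$, that is,
$$Nl\sqrt{l/r}\ge1,\qquad\text{or equivalently}\qquad(Nl)^3\ge Nr.$$
In particular $Nl\to\infty$. So Proposition \ref{propoExamples} applies with $t=c_*l$ and $\beta=c_*^{5/2}$. We have $(rl)^{1/p}=\alpha$ and $r^{2/p}=\omega(l)$, so \eqref{eqModulusExample} is $O(\omega(y))$. We obtain $\eta\gtrsim r$, which completes the proof of Theorem \ref{theoMain}.\qed

\begin{proof}[Proof of Corollary \ref{coroPower}]
For $p\le2$ and $p>3$ we substitute $\omega$ in Theorem \ref{theoMain}. Let $2<p\le3$ and $\omega(t)=t^s$. Then $E(r)=\min\{r,r^\upsilon|\log\rho|^{-2s^2}\}$, with $\upsilon=1+s-\frac{2+4s}p$. If $\upsilon\ne0$, then $E$ decays like a power of $r$ away from its maximum, so the two sides of (iii) are comparable. The maximum is at $r=1$ if $\upsilon>0$, and at $r^{1-\upsilon}=|\log\rho|^{-2s^2}$ if $\upsilon<0$. If $\upsilon=0$, the integral adds a factor $(\log|\log\rho|)^{1/2}$, and for $s>\frac12$ the term $\alpha$ still dominates. For the logarithmic modulus, the cases $p=2$ and $p=\infty$ give the same order, and by H\"older's inequality they enclose all the intermediate ones.
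\end{proof}

\end{document}
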